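# Bootstrapping Structural Change Tests in Weak Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies tests for breaks at unknown dates in the loadings of a factor model with $N$ series and $T$ periods, when the factors may be weak. Factors estimated from one group of series serve as instruments for the others, which gives an instrumental variable system with an unstable first stage. The resulting sup-type statistic is not pivotal, and we prove that a wild bootstrap with fixed instruments yields an asymptotically exact test. The factors may be nonstationary, and the errors may be heteroskedastic and correlated in both dimensions. For $N\asymp T$ and factors of comparable strength $\theta$, we also determine the smallest detectable break. If the errors form three independent groups, its squared size is of order $\sqrt N$, and this holds to within a logarithm of the strength below which no test has power. If the cross-sectional correlation is unrestricted, the order is $\sqrt N+T^2/\theta^2$. At a known break date, the bootstrap test attains the Gaussian average power envelope of tests that observe the factors.

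## 1 Introduction

Factor models are a standard tool for summarising large panels of macroeconomic and financial series. Such panels often cover decades, and it is doubtful that the loadings stay fixed for so long. Over the same span the volatilities of the factors and errors also move, and many factors appear to be weak (Onatski, 2012). A test for breaks in the loadings should cope with both features. We say that the factors have exponent $a$ if the sum of the $N$ squared loadings is of order $N^a$, so that $a=1$ is the pervasive case.

Breitung and Eickmeier (2011) apply Chow tests to regressions on estimated factors. Chen, Dolado and Gonzalo (2014), Han and Inoue (2015) and Bai, Duan and Han (2024) look for a change in the second moments of the estimated factors, and so need the true factors to have a constant variance. Koo, Wong and Zhong (2023) separate breaks in that variance from breaks in the loadings. Su and Wang (2017) detect smooth changes of order $T^{-1/2}N^{-1/4}h^{-1/4}$ per loading, where $h\to0$ is a bandwidth. Fu, Hong and Wang (2023) obtain a faster rate in particular directions. All these tests assume pervasive factors.

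For weaker factors, Bai and Ng (2023) give a distribution theory for principal components when $a>1/2$. The closest work to ours is Fan, Yan and Zheng (2024), who reach much weaker factors and test for a break in the loadings of a single series at a known date. Xia (2021) gives confidence regions for a whole singular subspace under i.i.d. Gaussian errors. To our knowledge, two questions have remained open. Can the stability of the whole loading matrix be tested at unknown dates for every $a>0$? And how small a break can be detected?

In this paper we answer both, using an idea of Boldea, Cornea-Madeira and Hall (2019; BCH hereafter). BCH consider break tests based on instrumental variables, where an unstable first stage and changing variances make the limit non-pivotal. They show that it is reproduced by multiplying the residuals of all equations by one common wild multiplier. Their system has a fixed number of equations and observed instruments. We write the factor model as such a system with a growing number of equations, taking the instruments for each series from other series. The first stage is unstable even under the null, because the quality of an estimated factor changes with the signal-to-noise ratio. We leave it unrestricted and calibrate the test in the manner of BCH. We then prove matching lower bounds.

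Several other ingredients are borrowed. The wild and fixed regressor bootstraps go back to Liu (1988) and Hansen (2000), and block multipliers are used by Shao (2011). Series serve as instruments for factors in Madansky (1964), and sample splitting deals with weak factors in Anatolyev and Mikusheva (2022). Our statistic is a rank statistic in the tradition of Anderson (1951), with own-observation terms removed as in Chao et al. (2014). The proofs use the two-copy argument of Hoeffding (1952) and the mixture method of Ingster and Suslina (2003).

Section 2 describes the model, the statistic and the bootstrap. Section 3 gives the assumptions and the results on size and power. Section 4 treats optimality, and Section 5 offers some final comments. All proofs are in the Appendix.

*Notation:* $\|A\|$, $\|A\|_F$ and $\sigma_i(A)$ are the operator norm, the Frobenius norm and the $i$th largest singular value of $A$, and $\langle A,B\rangle=\operatorname{tr}(A'B)$. For a set of dates $I$, $D_I$ is the $T\times T$ diagonal matrix that selects $I$. We put $n=N+T$. Positive constants $c,C$ may change from line to line. Limits are taken along arbitrary sequences of models that satisfy the assumptions with fixed constants.

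## 2 The model and the test statistic with its bootstrap version

### 2.1 The model

The $N\times1$ vector $y_t$ satisfies
$$y_t=\Lambda_{(j)}f_t+u_t,\qquad t\in I_j^0,\quad j=1,\dots,k+1,\tag{1}$$
where $f_t$ is $r\times 1$, and $r$ and $k$ are fixed. In matrix form $Y=S+U$, where all three matrices are $N\times T$. Factors and loadings are non-random, and $F=(f_1,\dots,f_T)'$ is normalised by $F'F=I_r$.

Fix $\epsilon>0$. A partition $\pi=(I_1,\dots,I_{k+1})$ divides the sample into intervals of length at least $\epsilon T$, with break dates $T_1<\dots<T_k$. Let $\Pi$ be any non-empty set of partitions, for example all of them. The true partition is $\pi^0$, and $K=(k+1)r$.

The series are divided into three non-random groups. For a matrix $A$ with $N$ rows, $A_g$ contains the rows in group $g$ and $A_{-g}$ contains the others. The strength of the factors is
$$\theta=\min_{g,j}\sigma_r(\Lambda_{(j),g}).$$
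With our normalisation and balanced groups, exponent $a$ means $\theta^2\asymp N^aT$.

The null hypothesis is $H_0:\Lambda_{(1)}=\dots=\Lambda_{(k+1)}=\Lambda$. A change from $\Lambda$ to $\Lambda H$ cannot be distinguished from a change in the factors. We therefore measure a break by the distance of $S$ from the matrices of rank $r$:
$$\rho^2=\sum_{i>r}\sigma_i^2(S).$$
For factors with unit variance, $\rho^2\asymp\sqrt N$ corresponds to a change of order $T^{-1/2}N^{-1/4}$ per loading, in a direction orthogonal to $\Lambda$.

### 2.2 Testing variation in the loadings

For a group $g$ and an interval $I$, take the $r$ leading right singular vectors of the corresponding submatrix of $Y$, and pad them with zeros to a $T\times r$ matrix. Shrink every row longer than $T^{-1/2}\log T$ back to that length. Call the result $Z_{g,I}$. The instruments for $\pi$ form the $T\times K$ matrix
$$Q_{g,\pi}=(Z_{g,I_1},\dots,Z_{g,I_{k+1}}),$$
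which has norm at most one. Under $H_0$,
$$Y_{-g}Q_{g,\pi}=\Lambda_{-g}\,(F'Q_{g,\pi})+U_{-g}Q_{g,\pi}.$$
The matrix $F'Q_{g,\pi}$ collects the first-stage coefficients of the $k+1$ regimes. Whatever their values, the first term on the right has rank at most $r$. This is the restriction we test.

To remove the contribution of the errors, cut the sample into consecutive blocks with lengths between $m$ and $2m$. For a $T\times T$ matrix $A$, let $\operatorname{near}(A)$ keep the entries $(t,s)$ with $t$ and $s$ in the same or adjacent blocks, and set the rest to zero. Let $\operatorname{far}(A)=A-\operatorname{near}(A)$. Let $\hat U$ be $Y$ minus its best approximation of rank $K$, and define
$$\hat G_{g,\pi}=Q_{g,\pi}'\big\{Y_{-g}'Y_{-g}-\operatorname{near}(\hat U_{-g}'\hat U_{-g})\big\}Q_{g,\pi}.$$
Let $\hat\Psi_{g,\pi}$ project onto the eigenvectors of the $kr$ smallest eigenvalues of $\hat G_{g,\pi}$. The statistic is
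$$\sup\text{-}J=\max_{\pi\in\Pi}J(\pi),\qquad J(\pi)=\frac12\sum_{g=1}^3\operatorname{tr}(\hat\Psi_{g,\pi}\hat G_{g,\pi}).\tag{2}$$
Three groups are used because, with two, a break that rescaled one group relative to the other would go unnoticed.

### 2.3 Bootstrap version of the test statistic

Draw one Rademacher variable for each block, independently of each other and of the data. Let $\nu_t$ be the draw for the block containing $t$, and put $D_\nu=\operatorname{diag}(\nu_1,\dots,\nu_T)$. The bootstrap errors are $U^b=\hat UD_\nu$, so that all $N$ equations share one multiplier, as in BCH. Keeping the instruments and $\hat\Psi_{g,\pi}$ fixed, set
$$J^b(\pi)=\frac12\sum_{g=1}^3\operatorname{tr}\big\{\hat\Psi_{g,\pi}\,Q_{g,\pi}'\operatorname{far}(U^{b\prime}_{-g}U^b_{-g})\,Q_{g,\pi}\big\},\qquad \sup\text{-}J^b=\max_{\pi\in\Pi}J^b(\pi).\tag{3}$$
Let $P^b$ denote probability given the data. For $\alpha\in(0,1)$, the *bootstrap test* rejects when $\sup\text{-}J$ exceeds the $1-\alpha$ quantile of $\sup\text{-}J^b$ under $P^b$.

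## 3 The asymptotic validity and power of the bootstrap test

We work under four conditions.

**Assumption 1.** (i) The smallest eigenvalue of $F'D_IF$ is at least $c$ for every interval $I$ of length at least $\epsilon T/2$. (ii) $\max_t\|f_t\|=o(T^{-1/2}\log T)$.

**Assumption 2.** $u_t=\sum_{h\ge0}A_{t,h}\zeta_{t-h}$, where:

(i) the coordinates of the finite-dimensional vectors $\zeta_t$ are all independent, with mean zero, variance one and sub-Gaussian norm at most $C$;

(ii) the $A_{t,h}$ are non-random, and $\|A_{t,h}\|\le C\gamma^h$ for a fixed $\gamma\in(0,1)$;

(iii) the smallest eigenvalue of $\Omega=\operatorname{Var}(\operatorname{vec}U)$ is at least $c$.

**Assumption 3.** $m/\log^2T\to\infty$ and $m(1+N/T)\log^3T=o(\sqrt N)$.

**Assumption 4.** One of the following holds:

(a) the errors of the three groups are driven by disjoint sets of coordinates of $\zeta_t$, and $n\log(2|\Pi|)=o(\theta^2)$;

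(b) $n^2/\theta^2=o(\sqrt N)$.

Some comments on these conditions may be helpful.

**Remark 1.** Random factors that are independent of the errors are handled by conditioning. Assumption 1 allows trends and breaks in the variance of the factors. Assumption 2 allows the variances and the cross-sectional and serial correlations of the errors to change at every date.

**Remark 2.** With $m\asymp\log^3T$, Assumption 3 holds if $\log^{12}T\ll N\ll T^2/\log^{12}T$. If $N\asymp T$, Assumption 4(a) covers every $a>0$ and leaves the correlation within groups unrestricted. It applies, for instance, when independent clusters of series are assigned whole to the groups. Assumption 4(b) needs no independence and covers $a>1/2$.

**Remark 3.** We treat $r$ as known. If $n\log T=o(\theta^2)$, it can be estimated by counting the singular values above $(n\log T)^{1/2}$ in the first $\lceil\epsilon T\rceil$ columns of $Y$. By Weyl's inequality and (A.1) below, this estimator is consistent with or without breaks.

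To state the results, let
$$V_I=D_IF(F'D_IF)^{-1/2},\qquad V_\pi=(V_{I_1},\dots,V_{I_{k+1}}),\qquad P_\pi=V_\pi V_\pi'-FF'.$$
Then $P_\pi$ is a projection of rank $kr$. Let $\mathbb G$ be the centred Gaussian process on $\Pi$ with
$$\operatorname{Cov}\{\mathbb G(\pi),\mathbb G(\tilde\pi)\}=\frac2N\operatorname{tr}\{(P_\pi\otimes I_N)\,\Omega\,(P_{\tilde\pi}\otimes I_N)\,\Omega\},\tag{4}$$
and let $q_\alpha$ be the $1-\alpha$ quantile of $\max_\pi\mathbb G(\pi)$. Both depend on $(N,T)$ and need not converge.

**Theorem 1.** *Under Assumptions 1–4 and $H_0$,*
$$\sup_{x\in\mathbb R}\big|P^b(\sup\text{-}J^b\le x)-P(\sup\text{-}J\le x)\big|\xrightarrow{p}0,$$
*and the rejection probability of the bootstrap test tends to $\alpha$.*

**Theorem 2.** *(i) Let $S=\Lambda F'+\Delta$, where the null model $\Lambda F'$ satisfies Assumptions 1–4, and $\Delta$ is non-random with bounded rank and $\|\Delta\|_F^2=O(\sqrt N)$. Let $M_{-g}$ project onto the orthogonal complement of the columns of $\Lambda_{-g}$, and put*
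$$\mu(\pi)=\frac12\sum_{g=1}^3\|M_{-g}\Delta_{-g}P_\pi\|_F^2 .$$
*The bootstrap test rejects with probability*
$$P\Big(\max_{\pi\in\Pi}\{\mathbb G(\pi)+N^{-1/2}\mu(\pi)\}>q_\alpha\Big)+o(1).$$

*(ii) Let (1) satisfy Assumptions 1–4, with $\pi^0\in\Pi$ and $\max_j\|\Lambda_{(j)}\|\le C\theta$. If $\rho^2/\sqrt N\to\infty$, the bootstrap test rejects with probability tending to one.*

**Remark 4.** The covariance (4) depends on the factor path and on all the error covariances, so the statistic is not pivotal. It does not depend on $\theta$. In Theorems 1 and 2(i), the factors may have strengths of different orders.

**Remark 5.** Theorem 2(ii) does not restrict the direction of the break. It may be spread over all series or confined to one, and it may be as large as the factors themselves.

## 4 Optimality results

We first record what the statistic achieves without Assumption 4.

**Theorem 3.** *Let Assumptions 1–3 hold with $n=o(\theta^2)$, and put $b_T=\sqrt N+n^2/\theta^2$. Under $H_0$, $\sup\text{-}J=O_p(b_T)$. If $\pi^0\in\Pi$, $\max_j\|\Lambda_{(j)}\|\le C\theta$ and $\rho^2/b_T\to\infty$, then $P(\sup\text{-}J\ge c\rho^2)\to1$.*

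Any threshold of order strictly between $b_T$ and $\rho^2$ therefore gives vanishing error probabilities. The next result gives lower bounds for all tests. In it, the three groups have sizes proportional to $N$, $\Phi$ is the standard normal distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 4.** *(i) Let the errors be i.i.d. $N(0,1)$, let $\Pi=\{\pi\}$, and let the null model $\Lambda F'$ satisfy Assumptions 1–4. For $\rho^2=O(\sqrt N)$, draw $\Delta$ uniformly from*
$$\{\Delta:\ \Lambda'\Delta=0,\ \Delta P_\pi=\Delta,\ \|\Delta\|_F=\rho\}.$$
*Then $\Lambda F'+\Delta$ has breaks at $\pi$ of size $\rho$. Any test of asymptotic level $\alpha$, even one that knows $\Lambda$ and $F$, has average power at most*
$$\Phi\big(\rho^2/\sqrt{2krN}-z_\alpha\big)+o(1).$$
*The bootstrap test attains this bound.*

*For (ii) and (iii), let $r=k=1$ and let $\vartheta$ be a positive sequence. In each case there are a prior on null models and a prior on models with a mid-sample break such that the two laws of $Y$ have total variation distance tending to zero. With prior probability tending to one, the models satisfy Assumptions 1 and 2, have $\theta\asymp\max_j\|\Lambda_{(j)}\|\asymp\vartheta$, and have the following properties.*

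*(ii) If $\vartheta^2=o(\sqrt{NT})$, the errors are i.i.d. $N(0,1)$ and the breaks have $\rho\asymp\vartheta$.*

*(iii) If $\vartheta^2/T\to\infty$, the errors are Gaussian and serially independent, and the breaks have $\rho^2\asymp T^2/\vartheta^2$.*

Take $N\asymp T$ and factors with a common exponent $a$. Theorems 1–4 then give the order of $\rho^2$ at which breaks become detectable.

| Exponent | Three independent groups | Unrestricted weak correlation |
|---|---|---|
| $1/2<a\le1$ | $\sqrt N$ | $\sqrt N$ |
| $0<a\le1/2$ | $\sqrt N$ | $N^{1-a}$ |
| $a<0$ | not detectable | not detectable |

The bootstrap test is asymptotically exact and attains the boundary in the three cells marked $\sqrt N$. In the cell marked $N^{1-a}$, the boundary is attained with a threshold from Theorem 3. There a change in the error covariance can mimic a break exactly. So for $a<1/2$, the rate $\sqrt N$ requires some restriction such as Assumption 4(a).

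## 5 Concluding remarks

Testing the stability of factor loadings can be treated as an instrumental variable problem with an unstable first stage. A wild bootstrap with a common multiplier then gives an asymptotically exact test, with no model for the factor dynamics or the error covariances. In panels with $N\asymp T$ and three independent groups, the order of the smallest detectable break is the same for every positive exponent.

The results are asymptotic, and we have not studied finite samples. When $N$ and $T$ are of different orders, strengths with $\sqrt{NT}\lesssim\theta^2\lesssim N+T$ are not covered. Heavy-tailed and GARCH errors also fall outside Assumption 2.

## Appendix: Proof of Theorems

Assumptions 2 and 3 are in force in all lemmas. Assumption 1 is also in force, but its part (i) is needed in the lemmas only for intervals of length at least $\epsilon T$. Put $\delta=\sqrt n/\theta$ and $\omega=m\log^2T/T$. Assumption 3 gives
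$$n\omega\log T=o(\sqrt N),\qquad\omega\to0,\qquad\log T=o(\sqrt N),\qquad N=o(T^2).$$
Splitting $\operatorname{near}(A)$ into three block diagonals shows that $\|\operatorname{near}(A)\|\le3\|A\|$.

Assumption 2 implies $\|Eu_tu_s'\|\le C\gamma^{|t-s|}$, so $\|\Omega\|\le C$. Hence $\langle B,U\rangle$ is sub-Gaussian with norm at most $C\|B\|_F$ for non-random $B$. A union bound over $1/4$-nets of the two unit spheres gives
$$P\{\|U\|>C(\sqrt n+x)\}\le2e^{-x^2}.\tag{A.1}$$
Let $\bar U$ be $U$ with the moving average truncated at lag $m$. It obeys the same bounds, its covariance matrix is $\Omega+o(1)$ in operator norm, and $\|U-\bar U\|=O_p(\gamma^m\sqrt n)=O_p(T^{-5})$. Columns of $\bar U$ in distinct non-adjacent blocks depend on disjoint innovations.

Below, $\nu$ is either the vector of ones or a bootstrap draw, and stochastic orders refer to the joint law of the data and $\nu$. Define
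$$\mathcal T_g^\nu=D_\nu\operatorname{far}(\bar U_{-g}'\bar U_{-g})D_\nu,\qquad \xi^\nu(\pi)=N^{-1/2}\langle P_\pi,D_\nu\operatorname{far}(\bar U'\bar U)D_\nu\rangle .$$
Each series is outside exactly two groups, so $\sqrt N\xi^\nu(\pi)=\frac12\sum_g\langle P_\pi,\mathcal T^\nu_g\rangle$. Finally, put
$$\tau(t)=\sum_{s\le t}\|f_s\|^2,\qquad\varrho(\pi,\tilde\pi)=\max_j|\tau(T_j)-\tau(\tilde T_j)|^{1/2}.$$
Since $0\le\tau\le r$, the set $\Pi$ has an $\eta$-net for $\varrho$ with at most $(C/\eta)^{2k}$ points.

**Lemma 1.** *(i) For non-random $W$ and $x>0$,*
$$P\big\{|\langle W,\mathcal T_g^\nu\rangle|>C\|W\|_F(\sqrt{Nx}+x)\,\big|\,\nu\big\}\le2e^{-x}.$$

*(ii) $\max_\pi\|V_\pi'\mathcal T_g^\nu V_\pi\|=O_p(\sqrt N)$.*

*(iii) $E\max_{\varrho(\pi,\tilde\pi)\le\eta}|\xi^\nu(\pi)-\xi^\nu(\tilde\pi)|\le C\eta\log(1/\eta)$ for $\eta<1/2$.*

*Proof.* Write $\operatorname{vec}\bar U_{-g}=\mathcal A\zeta$, where $\zeta$ stacks the innovations and $\|\mathcal A\|\le C$. Then
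$$\langle W,\mathcal T_g^\nu\rangle=\zeta'\mathcal B\zeta,\qquad\mathcal B=\mathcal A'\{\operatorname{far}(D_\nu WD_\nu)\otimes I\}\mathcal A.$$
The diagonal of $\mathcal B$ vanishes, because no innovation enters two non-adjacent blocks. Moreover,
$$\|\mathcal B\|_F\le C\sqrt N\|W\|_F,\qquad\|\mathcal B\|\le C\|W\|_F.\tag{A.2}$$
The Hanson–Wright inequality (Rudelson and Vershynin, 2013) bounds the centred form by $C(\|\mathcal B\|_F\sqrt x+\|\mathcal B\|x)$ with probability at least $1-2e^{-x}$. This proves (i).

The map $X\mapsto X(X'X)^{-1/2}$ is Lipschitz on matrices with singular values in $[c,1]$. Also $\|(D_{I_j}-D_{\tilde I_j})F\|_F^2\le2\varrho^2(\pi,\tilde\pi)$. Hence
$$\|V_\pi-V_{\tilde\pi}\|_F+\|P_\pi-P_{\tilde\pi}\|_F\le C\varrho(\pi,\tilde\pi).\tag{A.3}$$
By (i), $\xi^\nu(\pi)$ and the entries of $N^{-1/2}V_\pi'\mathcal T_g^\nu V_\pi$ have sub-exponential norm at most $C$, and their increments have norm at most $C\varrho$. For such a process, the expected largest increment over distances up to $\eta$ is at most $C\int_0^\eta\log\{1+\mathcal N(x)\}\,dx$, where $\mathcal N$ is the packing number (van der Vaart and Wellner, 1996, Theorem 2.2.4). This gives (ii) and (iii). ∎

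**Lemma 2.** *Let $\tilde\nu$ be a bootstrap draw independent of $\nu$. Let $h$ be a non-random function on $\Pi$ with $|h|\le C$ and $|h(\pi)-h(\tilde\pi)|\le C\varrho(\pi,\tilde\pi)$. Uniformly in $x$ and $y$,*
$$P\{\max(\xi^\nu+h)\le x,\ \max\xi^{\tilde\nu}\le y\}-P\{\max(\mathbb G+h)\le x\}\,P\{\max\mathbb G\le y\}\to0 .$$
*This remains true if $o_p(1)$ terms are added to the first two maxima.*

*Proof.* The variances of $\mathbb G$ lie in $[c,C]$. By (A.3), $\mathbb G$ also obeys the bound in Lemma 1(iii). So restricting any of the maxima to an $\eta$-net changes it by more than $\sqrt\eta$ with probability at most $C\sqrt\eta\log(1/\eta)$.

We use Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017, Lemma A.1). It states that the maximum of $p$ jointly Gaussian variables, with arbitrary means and variances at least $c$, falls in a given interval of length $s$ with probability at most $Cs\sqrt{\log(2p)}$. On the net, with $s$ of order $\sqrt\eta$, this bound vanishes as $\eta\to0$. It is therefore enough to show that, at a fixed number of partitions, $(\xi^\nu,\xi^{\tilde\nu})$ behaves asymptotically as two independent copies of $\mathbb G$. By passing to subsequences, we may assume that the covariances (4) and the values of $h$ at these partitions converge.

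We first compute covariances given the signs. Write $P_\pi=\sum vv'$ and $P_{\tilde\pi}=\sum ww'$, each with $kr$ orthonormal vectors. By Assumption 1, their entries are eventually at most $T^{-1/2}\log T$ in absolute value. Thus each vector has squared length at most $2\omega$ on any block, and $\|\operatorname{near}(vv')\|_F^2\le6\omega$.

Symmetric quadratic forms in $\zeta$ with zero diagonals have covariance $2\operatorname{tr}(\mathcal B\tilde{\mathcal B})$. By the last bound, dropping the operator far changes this by $o(1)$. So for $\chi,\psi\in\{\nu,\tilde\nu\}$,
$$\operatorname{Cov}\{\xi^\chi(\pi),\xi^\psi(\tilde\pi)\mid\nu,\tilde\nu\}=\frac2N\sum_{v,w}\Big\|\sum_{t,s}\chi_t\psi_sv_tw_s\,Eu_tu_s'\Big\|_F^2+o(1).\tag{A.4}$$
With all signs equal to one, the leading term is (4).

The inner sum has bounded operator norm. There are at most $T/m$ block boundaries, so pairs $(t,s)$ in different blocks contribute at most $C\log^2T/m=o(1)$ to it in operator norm. What remains is $\sum_l\chi_{(l)}\psi_{(l)}C_l$, where $\chi_{(l)}$ is the sign on block $l$ and $C_l$ is the sum of $v_tw_sEu_tu_s'$ over that block. Here $\sum_l\|C_l\|^2\le C\omega$.

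If $\chi$ and $\psi$ are the same draw, the signs cancel and (A.4) equals (4) up to $o(1)$. Otherwise the products $\chi_{(l)}\psi_{(l)}$ are independent signs, and
$$E\Big\|\sum_l\chi_{(l)}\psi_{(l)}C_l\Big\|_F^2\le CN\omega=o(N).$$
In this case (A.4) is $o_p(1)$.

Given the signs, any fixed linear combination of the variables is a symmetric form $\zeta'\mathcal B\zeta$ with zero diagonal. By (A.2), $\|\mathcal B\|_F=O(1)$ and $\|\mathcal B\|=O(N^{-1/2})$. For independent standardised variables with bounded fourth moments, such a form is asymptotically normal when $\|\mathcal B\|/\|\mathcal B\|_F\to0$ (de Jong, 1987, Theorem 5.2). If instead $\|\mathcal B\|_F\to0$, the form vanishes. The conditional characteristic functions therefore converge in probability to the required Gaussian one, and taking expectations completes the proof. ∎

The remaining lemmas use the following setting.

**Condition L.** $S=\Lambda F'+\Delta$ with $\min_g\sigma_r(\Lambda_g)\ge c\theta$. The matrix $\Delta$ is non-random and of bounded rank, and $d=\|\Delta\|_F=O(\sqrt n)$. A sequence $\kappa\in[\sqrt N,n]$ is given, and either Assumption 4(a) holds or $n^2/\theta^2=o(\kappa)$.

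In both cases $\delta\to0$. Under Assumption 4 we may take $\kappa=\sqrt N$.

**Lemma 3.** *Under Condition L, put $e=\delta^2+(d+\sqrt{\log T})/\theta$. There are orthogonal matrices $O_{g,I}$, which are functions of $Y_g$, and non-random matrices $B_{g,I}$ with $\|B_{g,I}\|\le C/\theta$, such that*
$$Z_{g,I}O_{g,I}=V_I+D_I\bar U_g'B_{g,I}+O_p(e)=V_I+O_p(\delta)$$
*in operator norm, uniformly over intervals of length at least $\epsilon T$.*

*Proof.* Write $Y_gD_I=\Gamma V_I'+W$, with $\Gamma=\Lambda_g(F'D_IF)^{1/2}$ and $W=(U_g+\Delta_g)D_I$. Then $\sigma_r(\Gamma)\ge c\theta$, and $\|W\|=O_p(\sqrt n)$ uniformly in $I$. Let $\hat L$ and $\hat V$ hold the $r$ leading left and right singular vectors of $Y_gD_I$. Put
$$B=\Gamma(\Gamma'\Gamma)^{-1},\qquad X=D_IY_g'B=V_I+W'B.$$
Since $\|(I-\hat L\hat L')Y_gD_I\|\le\|W\|$, we have $\|(I-\hat L\hat L')\Gamma\|\le2\|W\|$. Therefore
$$\|(I-\hat V\hat V')X\|=\|D_IY_g'(I-\hat L\hat L')B\|\le2\|W\|^2/\sigma_r^2(\Gamma)=O_p(\delta^2).$$
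A sub-Gaussian union bound over intervals and dates gives, uniformly,
$$\|B'U_gV_I\|+\max_t\|B'u_{g,t}\|=O_p(\sqrt{\log T}/\theta).\tag{A.5}$$
Hence $X'X=I_r+O_p(e)$, and $\hat V'X$ is within $O_p(e)$ of its orthogonal polar factor $O$. It follows that
$$\hat VO=V_I+D_IU_g'B+O_p(e).$$

By Assumption 1 and (A.5), all rows of $V_I+D_IU_g'B$ are shorter than $T^{-1/2}\log T$ with probability tending to one. Shrinking rows then leaves this matrix unchanged. Shrinking also commutes with right multiplication by $O$ and is non-expansive in Frobenius norm. So $Z_{g,I}O$ has the same expansion. Finally, replace $U$ by $\bar U$ and note that $e=O(\delta)$. ∎

The statistics (2) and (3) do not change when $Z_{g,I}$ is replaced by $Z_{g,I}O_{g,I}$. We make this replacement and write $Q=Q_{g,\pi}$, so that $Q=V_\pi+O_p(\delta)$ uniformly.

**Lemma 4.** *Under Condition L, the following hold uniformly in $\pi$.*

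*(i) $\|B'U_{-g}Q\|^2=o_p(\kappa)$ for any non-random $B$ with a bounded number of orthonormal columns.*

*(ii) $Q'\mathcal T_g^\nu Q=V_\pi'\mathcal T_g^\nu V_\pi+o_p(\kappa+d^2)$.*

*(iii) Let $R=\hat U_{-g}'\hat U_{-g}-U_{-g}'U_{-g}$. Then $Q'\operatorname{near}(R)Q=o_p(\sqrt N)$, and for a bootstrap draw, $Q'D_\nu\operatorname{far}(R)D_\nu Q=o_p(\sqrt N)$.*

*Proof.* Suppose first that Assumption 4(a) holds, and condition on $Y_g$ and $\nu$. Then $Q$ is fixed, and the law of $(U_{-g},\bar U_{-g})$ is unchanged. A sub-Gaussian union bound shows that the left side of (i) is $O_p(\log T)$. Each entry of the difference in (ii) has the form $\langle W,\mathcal T_g^\nu\rangle$, with $\|W\|_F=O_p(\delta)$ uniformly. By Lemma 1(i), the largest is
$$O_p\big(\delta\sqrt{N\log(2|\Pi|)}\big)=o_p(\sqrt N).$$

Suppose next that $n^2/\theta^2=o(\kappa)$. For (i),
$$\|B'U_{-g}Q\|\le\|B'U_{-g}V_\pi\|+\|U\|\,\|Q-V_\pi\|=O_p(\sqrt{\log T}+n/\theta).$$
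For (ii), insert the expansion of Lemma 3 and use $\|\mathcal T_g^\nu\|=O_p(n)$. Terms that are quadratic in $Q-V_\pi$, or that contain the remainder, are $O_p(ne)=o_p(\kappa+d^2)$. The other terms have entries
$$\Xi=b'\bar U_gD_I\mathcal T_g^\nu v,$$
with non-random $b$ and $v$, $\|b\|\le C/\theta$ and $\|v\|=1$. There are at most $CT^4$ of these.

To bound $\Xi$, toss an independent fair coin for each block, and one more beyond each end of the sample. Let $\mathcal H$ be the union of the blocks showing heads. Let $\mathcal K$ be the union of the blocks that show tails together with both neighbours. Averaging over the coins gives
$$\operatorname{far}(A)=16\,E(D_{\mathcal H}AD_{\mathcal K})$$
for every $A$. Hence $\Xi/16$ is the average of the inner products
$$(\bar U_{-g}D_{\mathcal H}D_\nu D_I\bar U_g'b)'\,(\bar U_{-g}D_{\mathcal K}D_\nu v).$$
For fixed coins and signs the two vectors are independent. The first has length at most $\|b\|\|\bar U\|^2$, and the second is sub-Gaussian with norm at most $C$. By (A.1) and Minkowski's inequality, $\|\Xi\|_{L^p}\le C\sqrt p\,(n+p)/\theta$. Taking $p=\log T$ gives $\max|\Xi|=O_p(n\sqrt{\log T}/\theta)=o_p(\kappa)$.

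For (iii), $\hat U-U$ has bounded rank and $\|\hat U\|\le\|U\|+d$. So $R$ has bounded rank and nuclear norm $O_p(n)$. Let $v$ and $w$ be columns of $Q$. The matrix $\operatorname{near}(D_\nu vw'D_\nu)$ has at most $6m$ non-zero entries in each row and column, each bounded by $\log^2T/T$. Its norm is thus at most $6\omega$, and
$$v'D_\nu\operatorname{near}(R)D_\nu w=O_p(n\omega)$$
for every sign vector.

Now let $\nu$ be a bootstrap draw, and let $x$ be a unit eigenvector of $R$. Given the data, $x'D_\nu v$ is a Rademacher sum with variance at most $2\omega$. Hoeffding's inequality and a union bound give $v'D_\nu RD_\nu w=O_p(n\omega\log T)$ uniformly. Both bounds are $o_p(\sqrt N)$. ∎

**Lemma 5.** *Under Condition L, uniformly in $\pi$,*
$$J(\pi)=\sqrt N\xi^{\mathbf 1}(\pi)+\mu(\pi)+o_p(\kappa+d^2),\qquad J^b(\pi)=\sqrt N\xi^\nu(\pi)+o_p(\kappa+d^2).$$

*Proof.* Fix $g$, and drop the subscript $-g$ from $Y$, $U$, $\hat U$, $\Lambda$, $\Delta$ and $M$. Write $\Lambda=L\Theta$, where $L$ has orthonormal columns and $\sigma_r(\Theta)\ge c\theta$. Then $M=I-LL'$. With $A=L'YQ$, we have $\hat G_{g,\pi}=A'A+G$, where
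$$G=Q'\big\{\Delta'M\Delta+\Delta'MU+U'M\Delta-U'LL'U+U'U-\operatorname{near}(\hat U'\hat U)\big\}Q.$$
Apply Lemma 4(i) to $L$ and to a basis of the columns of $M\Delta$, and then apply Lemma 4(ii) and (iii). This gives
$$G=V_\pi'(\Delta'M\Delta+\mathcal T_g^{\mathbf 1})V_\pi+o_p(\kappa+d^2).\tag{A.6}$$
By Lemma 1(ii), $\|G\|=O_p(\kappa+d^2)=o_p(\theta^2)$.

Next,
$$A=\Theta\{F'Q+\Theta^{-1}L'(\Delta+U)Q\}=\Theta\{F'V_\pi+O_p(\delta)\},$$
and $F'V_\pi$ has orthonormal rows. With probability tending to one, $A'A$ therefore has $r$ eigenvalues of at least $c\theta^2$, and its other eigenvalues are zero. The projection $\Psi_A$ onto its kernel equals $\Psi_\pi+O_p(\delta)$, where $\Psi_\pi=I_K-V_\pi'FF'V_\pi$. The Davis–Kahan theorem gives $\|\hat\Psi_{g,\pi}-\Psi_A\|\le C\|G\|/\theta^2$. Hence $\hat\Psi_{g,\pi}=\Psi_\pi+o_p(1)$ uniformly.

The matrix $A'A$ is positive semidefinite, and $\hat\Psi_{g,\pi}$ minimises $\operatorname{tr}(\Psi\hat G_{g,\pi})$ over projections of rank $kr$. Therefore
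$$\operatorname{tr}(\hat\Psi_{g,\pi}G)\le\operatorname{tr}(\hat\Psi_{g,\pi}\hat G_{g,\pi})\le\operatorname{tr}(\Psi_AG).$$
Both bounds equal $\operatorname{tr}(\Psi_\pi G)+o_p(\kappa+d^2)$. Since $V_\pi\Psi_\pi V_\pi'=P_\pi$, inserting (A.6) and summing over $g$ proves the first expansion.

For the second, Lemma 4(ii) and (iii) give
$$Q'D_\nu\operatorname{far}(\hat U'\hat U)D_\nu Q=V_\pi'\mathcal T_g^\nu V_\pi+o_p(\kappa+d^2).$$
By Lemma 1(ii) we may then replace $\hat\Psi_{g,\pi}$ by $\Psi_\pi$ in (3). ∎

**Proof of Theorems 1 and 2(i).** Apply Lemma 5 with $\kappa=\sqrt N$, so that both remainders are $o_p(\sqrt N)$. Let
$$H(x)=P(\max\mathbb G\le x),\qquad\hat H(x)=P^b(\sup\text{-}J^b\le x\sqrt N).$$
Lemma 2, with two independent draws and $h=0$, shows that $E\hat H(x)-H(x)$ and $E\hat H(x)^2-H(x)^2$ vanish uniformly in $x$. So $\sup_xE\{\hat H(x)-H(x)\}^2\to0$. The function $H$ is continuous. Evaluating at a finite grid of its quantiles and using monotonicity gives $\sup_x|\hat H(x)-H(x)|=o_p(1)$.

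The variable $\max\mathbb G$ is a $C$-Lipschitz function of a standard normal vector. By the Gaussian isoperimetric inequality,
$$\Phi^{-1}\{H(x+y)\}\ge\Phi^{-1}\{H(x)\}+y/C\qquad(y>0).$$
Hence the bootstrap critical value is $\sqrt N\{q_\alpha+o_p(1)\}$.

By (A.3), $h=\mu/\sqrt N$ meets the conditions of Lemma 2. That lemma, with $\nu=\mathbf 1$, shows that the distribution function of $N^{-1/2}\sup\text{-}J$ is uniformly close to that of $\max(\mathbb G+h)$, also after an $o_p(1)$ shift. This proves Theorem 2(i). Taking $\Delta=0$ proves Theorem 1. ∎

**Proof of Theorems 2(ii) and 3.** Under $H_0$, Lemmas 1 and 5 give $\sup\text{-}J=o_p(\kappa)$ for every $\kappa\le n$ with $\kappa/b_T\to\infty$. Since $b_T=o(n)$, this proves the first claim of Theorem 3.

Under the alternative, let $\rho_g$ be the Frobenius distance of $S_{-g}$ from the matrices of rank at most $r$, and let $\rho_*=\max_g\rho_g$. We claim that
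$$\rho\le C\rho_*.\tag{A.7}$$
We have $\|S\|_F\le C\theta$ and $\sigma_r(S_1)\ge c\theta$. So (A.7) is immediate unless $\rho_*\le\sigma_r(S_1)/2$.

In that case, for $g=2,3$, let $X_1$ and $X_g$ be the two row blocks of a best rank-$r$ approximation to the matrix that stacks $S_1$ and $S_g$. Then $\sigma_r(X_1)\ge c\theta$, so $X_g=B_gX_1$ with $\|B_g\|\le C$. Consequently $\|S_g-B_gS_1\|_F\le C\rho_*$. Since $S_1$ is within $\rho_*$ of a matrix of rank $r$, (A.7) follows.

By passing to subsequences, it suffices to treat two cases.

*Case 1: $\rho^2=O(n)$.* Let $L$ hold the $r$ leading left singular vectors of $S$. Put $\Delta=(I-LL')S$, so that $d=\rho$. By Assumption 1, $\|(I-LL')\Lambda_{(j)}\|\le C\rho=o(\theta)$. Hence all singular values of $L'\Lambda_{(j)}$ are of order $\theta$, and $\sigma_r(L_g)\ge c$.

The matrix $LL'S$ is a null model whose factors in regime $j$ are $L'\Lambda_{(j)}f_t$. Any interval of length at least $\epsilon T$ contains at least $\epsilon T/2$ consecutive dates of one regime. After normalisation, the new factors therefore satisfy Assumption 1 for such intervals. So Condition L holds, with $\kappa=\sqrt N$ for Theorem 2(ii) and $\kappa=(b_T\rho^2)^{1/2}$ for Theorem 3. In both cases $\kappa=o(\rho^2)$.

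The rows of $\Delta$ lie in the span of $V_{\pi^0}$. They are orthogonal to the new factors, because $\Delta S'L=0$. Thus $\Delta P_{\pi^0}=\Delta$, and by (A.7),
$$\mu(\pi^0)=\frac12\sum_g\|M_{-g}S_{-g}\|_F^2\ge\frac12\sum_g\rho_g^2\ge c\rho^2.$$
Lemmas 1 and 5 now give $J(\pi^0)\ge c\rho^2-o_p(\rho^2)$ and $\sup\text{-}J^b=o_p(\rho^2)$.

*Case 2: $\rho^2/n\to\infty$.* Since $S$ has rank at most $K$, $\|\hat U\|\le\|U\|$. Hence $|\sup\text{-}J^b|\le C\|U\|^2=o_p(\rho^2)$.

For a given interval, the proof of Lemma 3 uses only $Y_gD_I$ and $\delta\to0$. Applying it to each true regime with $\Delta=0$ gives $V_{\pi^0}'Q=I_K+o_p(1)$ for $Q=Q_{g,\pi^0}$. Now $S_{-g}Q=S_{-g}V_{\pi^0}(V_{\pi^0}'Q)$. With probability tending to one, this matrix is at distance at least $\rho_g/2$ from the matrices of rank $r$. By Weyl's inequality,
$$\operatorname{tr}(\hat\Psi_{g,\pi^0}\hat G_{g,\pi^0})\ge\sum_{i>r}\sigma_i^2(Y_{-g}Q)-C\|U\|^2\ge\rho_g^2/8-C\|U\|^2.$$
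With (A.7), this gives $J(\pi^0)\ge c\rho^2-o_p(\rho^2)$.

In both cases $P(\sup\text{-}J\ge c\rho^2)\to1$. By Markov's inequality, the bootstrap critical value is $o_p(\rho^2)$. Both theorems follow. ∎

**Proof of Theorem 4.** (i) The rows of $\Delta$ lie in the span of $V_\pi$, so $\Lambda F'+\Delta$ has the form (1). The matrices $\Lambda F'$ and $\Delta$ have orthogonal row spaces and orthogonal column spaces, and $\rho=o(\theta)$. Hence the break has size $\rho$.

The prior is uniform on a sphere in a space of dimension $p=(N-r)kr$. The likelihood ratio is therefore increasing in the squared length of the projection of $Y$ onto that space. This statistic is $\chi^2_p$ under the null, and has noncentrality $\rho^2$ under the alternative. The Neyman–Pearson lemma and the central limit theorem give the bound.

For the bootstrap test, (4) equals $2kr$, and
$$\mu(\pi)=\rho^2-\frac12\sum_g\|(I-M_{-g})\Delta_{-g}\|_F^2.$$
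Each term in the sum is the squared length of a projection of $\Delta$ onto a space of bounded dimension, so its prior mean is $O(\rho^2/N)$. Theorem 2(i) holds along every sequence $\Delta$, and hence uniformly on the sphere. Integrating it over the prior shows that the bound is attained.

(ii) Let $f$, $\lambda$ and $\tilde\lambda$ be independent, with i.i.d. symmetric entries $\pm T^{-1/2}$, $\pm N^{-1/2}$ and $\pm N^{-1/2}$ respectively. Under the null take $S=\vartheta\lambda f'$. Under the alternative replace $\lambda$ by $\tilde\lambda$ after mid-sample. Since $\lambda'\tilde\lambda=o_p(1)$, we have $\rho\asymp\vartheta$.

The chi-square divergence of either mixture from pure noise is $E\exp\langle S,S^*\rangle-1$, where a star denotes an independent copy. For the null prior, the sub-Gaussian bound for Rademacher sums gives
$$E\exp\langle S,S^*\rangle\le E\exp\Big\{\frac{\vartheta^4(f'f^*)^2}{2N}\Big\}\le\Big(1-\frac{\vartheta^4}{NT}\Big)^{-1/2}\to1 .$$
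For the alternative prior, the expectation is a product of two terms that obey the same bound. Both mixtures thus approach pure noise in total variation.

(iii) Let the factors, before normalisation, be i.i.d. $N(0,1)$. They satisfy Assumption 1 with probability tending to one. Put $s=\vartheta^2/T$. Let $\lambda$ have equal entries and $\|\lambda\|^2=s$. Let $\tilde\lambda$ have the same length and make an acute angle $\phi$ with $\lambda$, where $s\sin\phi=1/2$. Then
$$\Sigma=I_N+\tilde\lambda\tilde\lambda'-\lambda\lambda'$$
has eigenvalues in $[1/2,3/2]$.

Under the null, keep the loading $\lambda$ and let the error covariance change from $I_N$ to $\Sigma$ at mid-sample. Under the alternative, keep the error covariance $I_N$ and let the loading change from $\lambda$ to $\tilde\lambda$. In both cases the $y_t$ are independent, with law $N(0,I_N+\lambda\lambda')$ in the first half and $N(0,I_N+\tilde\lambda\tilde\lambda')$ in the second. The two laws of $Y$ therefore coincide.

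With probability tending to one, $\theta^2\asymp Ts=\vartheta^2$. Under the alternative, we also have $\sigma_1^2(S)\asymp Ts$ and $\sigma_1^2(S)\sigma_2^2(S)\asymp T^2s^2\sin^2\phi\asymp T^2$. Hence $\rho^2=\sigma_2^2(S)\asymp T^2/\vartheta^2$. ∎
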